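\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{keydf}[thm]{Key Definition}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1.}}{\hfill\rule{.5em}{1em}\bigskip}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\om{\omega}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\w{\wedge}
\def\ov{\overline}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\cW{\mathcal{W}}
\def\cU{\mathcal{U}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\title{{\bf Symplectic connections with prescribed\\ Ricci tensor and momentum}}
\author{Claude}
\date{Autonomous unpublished manuscript}

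\begin{document}
\maketitle

\begin{abstract}
The momentum of a symplectic connection is its image under the moment map of Cahen and Gutt. We show that on a closed symplectic manifold of dimension at least $4$, the Ricci tensor and the momentum can be prescribed simultaneously. The only restriction is the mean value of the momentum, which is a characteristic number. In particular, every such manifold carries a Ricci flat symplectic connection of constant momentum.

As consequences, the two variational problems for symplectic connections always have a common solution, and there is always a Fedosov star product which is closed up to order $3$. We also show that the solutions have infinitely many moduli, and that they are $C^\alpha$-dense among the connections with the given Ricci tensor for $\alpha<1/2$, but not for $\alpha>1/2$.
\end{abstract}

\section{Introduction}

Let $(M,\om)$ be a closed connected symplectic manifold of dimension $2n$. A connection on $M$ is {\em symplectic} if it has no torsion and preserves $\om$. Such connections always exist, and any two differ by a symmetric $3$-tensor. A central question of the subject is which curvature conditions one can impose on them, and on which manifolds these conditions can be met. Three kinds of conditions have received most of the attention.

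\begin{enumerate}
\item {\bf Special symplectic connections}

These comprise the connections of Ricci type, the Bochner-K\"ahler and Bochner-bi-Lagrangian connections, and those with special symplectic holonomy. Cahen and Schwachh\"ofer (\cite{CS}) obtained all of them, locally, as reductions of parabolic contact manifolds. They depend on finitely many parameters, and the compact simply connected examples are hermitian symmetric. A condition meant for general symplectic manifolds must therefore be weaker.

\item {\bf Preferred and Ricci flat connections}

The critical points of the functional $\int_M\Ric_{ij}\Ric^{ij}\om^n$ of Bourgeois and Cahen (\cite{BC}) are called {\em preferred}. Ricci flat connections are preferred. The survey \cite{BCGRS} names as the basic problem whether a given manifold carries a preferred connection, and how many.

\item {\bf Critical connections and connections of constant momentum}

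The space of symplectic connections is itself symplectic. Cahen and Gutt (\cite{CG}) showed that the Hamiltonian group acts on it with the moment map
\[
\mu(\nabla)=\nabla_i\nabla_j\Ric^{ij}-\tfrac12\Ric_{ij}\Ric^{ij}+\tfrac14R_{ijkl}R^{ijkl}.
\]
We call the function $\mu(\nabla)$ the {\em momentum} of $\nabla$. Its mean value $\ov\mu$ does not depend on $\nabla$, and the equation $\mu(\nabla)=\ov\mu$ is the analogue of the constant scalar curvature equation of K\"ahler geometry. Its solutions minimize $\int_M\mu(\nabla)^2\om^n$. The critical points of this functional are the {\em critical} connections of Fox (\cite{Fo1}).
\end{enumerate}

The last two conditions belong together, since $\Ric$ and $\mu$ are components of a single moment map (\cite{Fo2}). Our main result determines the image of the pair $(\Ric,\mu)$.

\bigskip\noindent
{\bf Theorem A:} {\em Let $(M,\om)$ be a closed connected symplectic manifold of dimension at least $4$. Let $r$ be any smooth symmetric $2$-tensor, and let $f$ be any smooth function with mean value $\ov\mu$. Then there is a smooth symplectic connection $\nabla$ with
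\[
\Ric(\nabla)=r\qquad\mbox{and}\qquad\mu(\nabla)=f.
\]
In particular, $M$ carries a Ricci flat symplectic connection of constant momentum.}

\bigskip
The dimension restriction is necessary, since a Ricci flat surface is flat. On a surface, however, the Levi-Civita connection of a metric of constant curvature with area form $\om$ is preferred and has constant momentum. Thus {\em every closed symplectic manifold carries a connection which is both preferred and critical}.

For $n\geq2$, the part of $\mu$ which is quadratic in the curvature is a non-zero multiple of $p_1(\nabla)\w\om^{n-2}/\om^n$, where $p_1(\nabla)$ is the first Pontryagin form. Hence the system $\Ric=0$, $\mu=0$ is solvable iff $p_1(M)\cdot[\om]^{n-2}=0$. In dimension $4$, this means that the signature vanishes. We also obtain the following counterpart of Calabi's problem of prescribing the first Chern form.

\bigskip\noindent
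{\bf Theorem B:} {\em Let $(M,\om)$ and $r$ be as in Theorem~A, and let $\Omega$ be a $2n$-form whose integral equals $p_1(M)\cdot[\om]^{n-2}$. Then there is a symplectic connection with $\Ric(\nabla)=r$ and $p_1(\nabla)\w\om^{n-2}=\Omega$. In particular, on a closed symplectic $4$-manifold, every representative of $p_1(M)$ is the Pontryagin form of a Ricci flat symplectic connection.}

\bigskip
Much of the interest in $\mu$ comes from deformation quantization. Fedosov (\cite{Fe1}) associates to $\nabla$ a star product $*_\nabla$ on $C^\infty(M)[[\nu]]$. A star product is {\em closed} if integration against $\om^n$ is a trace, and {\em closed up to order $3$} if this holds modulo $\nu^4$. La Fuente-Gravy (\cite{L1}) identified the non-constancy of $\mu(\nabla)$ as the first obstruction to the closedness of $*_\nabla$.

\bigskip\noindent
{\bf Corollary C:} {\em Every closed symplectic manifold of dimension at least $4$ carries a Ricci flat symplectic connection $\nabla$ for which $*_\nabla$ is closed up to order $3$. It may be chosen to have a formal Ricci flat deformation $\nabla+\nu a_1+\nu^2a_2+\ldots$ whose Fedosov star product is closed to all orders.}

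\bigskip
Finally, we describe the size of the set of solutions. The result is the opposite of the finiteness which holds for special symplectic connections.

\bigskip\noindent
{\bf Theorem D:} {\em In the situation of Theorem~A, let $\mathcal S$ be the set of symplectic connections with Ricci tensor $r$ and momentum $f$.
\begin{enumerate}
\item Within the set of smooth symplectic connections with Ricci tensor $r$, the subset $\mathcal S$ is dense in the $C^\alpha$-topology if $\alpha<1/2$, and it is a proper closed subset if $\alpha>1/2$.
\item For every $d$, the set $\mathcal S$ contains a $d$-parameter family in which each isomorphism class has Hausdorff dimension at most $n(2n+3)$. Thus the moduli space is infinite dimensional.
\end{enumerate}}

To our knowledge, connections of constant momentum were previously known only on special manifolds. Examples are the locally homogeneous connections, and the projectively flat ones on surfaces (\cite{Fo1}). Existence has mostly been studied among Levi-Civita connections of K\"ahler metrics, where there are obstructions of Futaki type and of Matsushima type (\cite{L2}, \cite{FO}). By Theorem~A, these disappear once all symplectic connections are admitted. Constructions of Ricci flat connections are surveyed in \cite{BCGRS}. Even on a Calabi-Yau manifold, the last assertion of Theorem~A does not follow from Yau's theorem, since the momentum of a Ricci flat K\"ahler metric is a multiple of $|R|^2$. We do not decide whether $*_\nabla$ can always be made closed to all orders without deforming $\nabla$ formally.

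The Ricci equation by itself is semilinear, and solving it is a preliminary step. The difficulty lies in the second equation. Once the Ricci tensor is fixed, this equation is quadratic in the derivatives of the connection, and its symbol depends on the unknown curvature. We change the momentum by waves of amplitude $\eps$ and frequency $\eps^{-2}$. These make the curvature large and destroy uniform ellipticity. We therefore solve the equations to infinite order in $\eps$, and use the free terms of the expansion to keep the ellipticity constant above a power of $\eps$. A second, much faster family of waves then compensates for the small eigenvalues of the linearized problem.

The use of oscillations to solve underdetermined equations goes back to Nash (\cite{N}) and Gromov (\cite{G}). Their averaged effect on the Ricci tensor is familiar from general relativity (\cite{CB}, \cite{Bu}). The control of ellipticity is an instance of quantitative transversality in the sense of Yomdin and Donaldson (\cite{YC}, \cite{D}).

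Section~\ref{sec:algebra} contains the linear algebra, and section~\ref{sec:ricci} treats the Ricci equation. In section~\ref{sec:correct} we show that asymptotic solutions of the full system can be corrected to exact ones, and in section~\ref{sec:waves} we construct asymptotic solutions. The four results above are deduced in the last section.

\section{Algebraic preliminaries}\label{sec:algebra}

\subsection{A brief review of symplectic curvature tensors}

Let $(V,\om)$ be a real symplectic vector space of dimension $m=2n\geq4$. We identify $V$ with $V^*$ by $v\mapsto v^\flat:=\om(v,\cdot)$, and write $x^\perp:=\ker x^\flat$. We identify $S^2V$ with $\mathfrak{sp}(V)$ and embed $S^3V$ into $V^*\otimes\mathfrak{sp}(V)$ by
\[
v^2(y):=\om(v,y)v,\qquad v^3:=v^\flat\otimes v^2.
\]
On $S^kV$ we have the non-degenerate bilinear form and the contraction given by
\[
(v^k,w^k):=\om(v,w)^k,\qquad\iota_xv^k:=\om(x,v)v^{k-1}.
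\]
The form is skew on $S^3V$, and $\tr(qq')=-(q,q')$ for $q,q'\in S^2V$. For $x\neq0$, the map $\iota_x:S^3V\to S^2V$ is onto with kernel $S^3(x^\perp)$.

Let $\cK\subset\Lambda^2V^*\otimes\mathfrak{sp}(V)$ be the space of tensors satisfying the first Bianchi identity. For $x\in V$ and $a\in S^3V$, it contains $x\w a:=x^\flat\w a$ and $a\w a$, where $(a\w a)(y,z)=[a_y,a_z]$. The Ricci contraction $\Ric:\cK\to S^2V$ is given by $\Ric(R)(y,z):=\tr(R(y,\cdot)z)$. By \cite{V}, we have
\[
\cK=\cR\oplus\cW,\qquad\cR\cong S^2V,\qquad\cW=\ker\Ric,
\]
where the summands are irreducible and inequivalent $\mathrm{Sp}(V)$-modules. The $\cW$-component of $R\in\cK$ is denoted by $W$. We define symmetric bilinear maps $Q:S^3V\times S^3V\to S^2V$ and $p:\cK\times\cK\to\R$ by
\[
Q(a,a):=\Ric(a\w a),\qquad\tr(R\w R')\w\frac{\om^{n-2}}{(n-2)!}=p(R,R')\,\frac{\om^n}{n!}.
\]

\begin{lem}\label{lem:formulas}
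Let $x,y\in V$ and $a,b\in S^3V$.
\begin{enumerate}
\item $\Ric(x\w a)=-\iota_xa$ and $p(x\w a,x\w b)=0$.
\item If $a,b\in S^3(x^\perp)$, then $p(x\w a,y\w b)=\om(x,y)\,(a,b)$.
\item If $q\in S^2(x^\perp)$, then $Q(xq,xq)=-\frac19(q,q)\,x^2$.
\item The form $p$ is non-degenerate on $\cW$, and $p(\cR,\cW)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first formula in 1.\ is immediate for $a=v^3$, and cubes span $S^3V$. The second holds since $x^\flat\w x^\flat=0$. Next,
\[
p(x\w v^3,y\w w^3)=-\om(v,w)^2\bigl(\om(x,v)\om(y,w)-\om(x,y)\om(v,w)+\om(x,w)\om(v,y)\bigr),
\]
which gives 2.\ on taking $v,w\in x^\perp$.

Since $a_yz=a_zy$ and $\tr a_y=0$, we have $Q(a,a)(y,z)=\tr(a_ya_z)$. For $a=xq$ we have $a_y=\frac13\om(x,y)q+\frac23\,x\cdot q(y)$. The second summand lies in $S^2(x^\perp)$ and is orthogonal to all of $S^2(x^\perp)$. This shows 3.

Finally, choose $v,w\in x^\perp\cap y^\perp$ with $\om(x,y)=\om(v,w)=1$. By 1.\ and 2., the tensors $x\w v^3$ and $y\w w^3$ lie in $\cW$ and pair to $1$. So 4.\ follows from Schur's lemma.
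\end{proof}

\subsection{Non-degenerate curvature tensors}

For $x\neq0$ we let
\[
\cU_x:=x\w S^3(x^\perp)\subset\cW.
\]
As $x\w a=0$ only if $a$ is a multiple of $x^3$, we have $\dim\cU_x=\binom{m+1}3-1$. By irreducibility, the spaces $\cU_x$ span $\cW$. The same definition for complex $x$ yields a holomorphic vector bundle $\cU$ over $\mathbb P(V_\C)$.

\begin{df}\label{df:nondeg}
Let $\cB$ be the set of $W\in\cW$ such that $p(W,\cU_x)=0$ for some $0\neq x\in V_\C$. We call $R\in\cK$ {\em non-degenerate} if $W\notin\cB$. In this case, we define for $0\neq x\in V$ the hyperplane
\[
Z_x:=\{a\in S^3(x^\perp)\mid p(W,x\w a)=0\}\subset S^3(x^\perp).
\]
\end{df}

\begin{prop}\label{prop:B}
Fix Euclidean norms on all spaces involved.
\begin{enumerate}
\item $\cB$ is a real algebraic cone of codimension at least $m+2$ in $\cW$.
\item There is a $c>0$ such that for all unit vectors $x\in V$, the linear form $a\mapsto p(W,x\w a)$ on $S^3(x^\perp)$ has norm at least $c\dist(W,\cB)$.
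\item If $W\notin\cB$, then the spaces $x\w Z_x$, $0\neq x\in V$, span $W^\perp:=\{W'\in\cW\mid p(W,W')=0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
The union of the $p$-orthogonal complements of the $\cU_x$, $[x]\in\mathbb P(V_\C)$, is a closed algebraic cone in $\cW_\C$, and $\cB$ is its set of real points. Its codimension is at least $\binom{m+1}3-1-(m-1)$, which is at least $m+2$ for $m\geq4$. This shows 1. The second part holds because $\cB$ contains the $p$-orthogonal complement of $\cU_x$, and the unit sphere is compact.

For 3., let $W'\in\cW$ be $p$-orthogonal to all $x\w Z_x$. The holomorphic sections $p(W,\cdot)$ and $p(W',\cdot)$ of $\cU^*$ are then linearly dependent at all real points of $\mathbb P(V_\C)$, hence everywhere. The first has no zeros, so their ratio is a holomorphic function and therefore a constant $c$. Then $W'-cW$ is orthogonal to all $\cU_x$, whence $W'=cW$.
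\end{proof}

For a function $a$ of $\theta\in S^1=\R/2\pi\mathbb Z$, we write $\ov a$ for its mean value, $\osc a:=a-\ov a$ and $a':=\partial_\theta a$. On loops in $S^3V$ we define the bilinear form
\[
\beta(a,b):=\ov{(a,b')}.
\]
It is symmetric, since $(\ ,\ )$ is skew. Let $J:=\binom{m+1}3^2$.

\begin{lem}\label{lem:loops}
Let $x\neq0$. For each hyperplane $Z\subset S^3(x^\perp)$ there are $Z$-valued trigonometric polynomials $w,w^*$ of degree at most $J$ and mean value $0$, depending smoothly on $Z$, such that
\[
\beta(w,w)=\beta(w^*,w^*)=0,\qquad\beta(w,w^*)=1.
\]
\end{lem}

\begin{proof}
On $S^3(x^\perp)$, the skew form $(\ ,\ )$ has rank $\dim S^3(x^\perp/\R x)\geq4$, so it does not vanish on $Z$. Project a fixed basis of $S^3(x^\perp)$ orthogonally to $Z$, using a Euclidean structure, and list all ordered pairs of the resulting vectors as $a_k,b_k$ with $1\leq k\leq J$. Let $c_k:=(a_k,b_k)$ and $c:=\sum c_k^2>0$. Then
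\[
w:=\sum_ka_k\cos k\theta,\qquad w^*:=\sum_k\frac{2c_k}{kc}\,b_k\sin k\theta
\]
have the asserted properties.
\end{proof}

\section{The Ricci equation}\label{sec:ricci}

From now on, $(M,\om)$ is closed and connected of dimension $m=2n\geq4$, and all connections are symplectic. We apply the preceding notation to each tangent space. In particular, $d\phi$ is identified with the vector field $X_\phi$ given by $\om(X_\phi,\cdot)=d\phi$. Functions are integrated against $\om^n/n!$. Norms, $L^2$-products $\langle\ ,\ \rangle$ and adjoints refer to a fixed Riemannian metric with this volume form. A connection is {\em non-degenerate} if its curvature is non-degenerate at each point.

For a section $a$ of $S^3TM$ and a function $\phi$ we have
\begin{equation}\label{eq:curv}
R^{\nabla+a}=R^\nabla+d^\nabla a+a\w a,\qquad d^\nabla(\phi a)=\phi\,d^\nabla a+X_\phi\w a,
\end{equation}
and hence
\begin{equation}\label{eq:ric}
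\Ric(\nabla+a)=\Ric(\nabla)+D_\nabla a+Q(a,a),\qquad D_\nabla a:=\Ric(d^\nabla a).
\end{equation}
The operator $D_\nabla$ has the surjective symbol $-\iota_x$. Its cokernel is dual to the space of {\em Killing tensors}, that is, of symmetric $2$-tensors whose symmetrized covariant derivative vanishes. So $D_\nabla$ is onto iff $\nabla$ has no non-zero Killing tensors, and this is an open condition.

We shall use the following standard facts (cf.\ \cite{DN}). Let $L$ be a linear first order operator on $M$ whose symbol $\sigma_\xi$ is onto for all $\xi\neq0$. Then $LL^*$ is elliptic. If $\Pi$ is the orthogonal projection onto the finite dimensional space $\ker L^*$, then
\begin{equation}\label{eq:G}
G:=L^*(LL^*)^{-1}(1-\Pi)\qquad\mbox{satisfies}\qquad LG=1-\Pi,
\end{equation}
and $G:W^{k,q}\to W^{k+1,q}$ is bounded for $1<q<\infty$. Also, a $C^3$-solution of a nonlinear second order system with smooth coefficients is smooth if the linearization at this solution is elliptic. We shall apply this to connections of the form (smooth connection)$\,+L^*u$, with $u$ as the unknown. We fix an integer $\ell>n+1$, so that $H^\ell:=W^{\ell,2}$ is an algebra contained in $C^1$.

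\begin{lem}\label{lem:jets}
Let $L$ be as above, let $z\in M$, and let $\phi$ be a function with $\phi(z)=0$ and $\xi:=d\phi_z\neq0$. For each $v\in\ker\sigma_\xi$ and $k\geq1$, there is a smooth solution of $Lb=0$ on $M$ whose $k$-jet at $z$ is that of $\phi^kv/k!$.
\end{lem}

\begin{proof}
Extend $v$ to a section $v_0$ of $\ker\sigma_{d\phi}$ supported near $z$, and solve $\sigma_{d\phi}v_1=-Lv_0$ with $v_1$ supported near $z$. Let $b_\la:=(i\la)^{-k}e^{i\la\phi}(v_0+(i\la)^{-1}v_1)$. Then $Lb_\la=(i\la)^{-k-1}e^{i\la\phi}Lv_1$ tends to $0$ in $C^k$ as $\la\to\infty$, and so does $GLb_\la$. Hence the real parts of $b_\la-GLb_\la$ are solutions whose $k$-jets at $z$ tend to the required jet. The $k$-jets of solutions form a linear subspace of a finite dimensional space, and this subspace is closed.
\end{proof}

The phase functions of all our waves are provided by the next lemma. They will remain fixed.

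\begin{lem}\label{lem:phases}
There are finitely many Darboux charts $U_j$, non-zero linear functions $\phi_j$ on $U_j$ and functions $\chi_j\in C^\infty_c(U_j)$ such that, with $X_j:=X_{\phi_j}$, the following holds.
\begin{enumerate}
\item Every vector field can be written as $\sum f_jX_j$, and every section of $S^2TM$ as $\sum f_jX_j^2$, with smooth functions $f_j=\chi_jf_j$ which depend linearly on the given field.
\item If $i\neq j$ and $k,l$ are integers with $0<|k|,|l|\leq J$, then $k\phi_i+l\phi_j$ has no critical point in $\supp\chi_i\cap\supp\chi_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a partition of unity subordinate to a finite Darboux atlas, and cut-off functions equal to $1$ on the supports of its members. In each chart choose constant vector fields whose squares form a basis of $S^2V$, and list the chart once for each of them. These vector fields span $V$, so we get 1. For 2., replace $\phi_j$ by $N^j\phi_j$ with $N$ large.
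\end{proof}

Let $e=\sum f_jX_j^2$ be a section of $S^2TM$. Choose constant vectors $v_j,w_j\in X_j^\perp$ with $\om(v_j,w_j)=1$, and let
\[
a_j:=X_j\,(\chi_jv_j^2-9f_jw_j^2),\qquad A_\la(e):=\sum_ja_j\cos(\la\phi_j).
\]
Then $A_\la(e)$ is an affine function of $e$. We have $\iota_{X_j}a_j=0$, and $Q(a_j,a_j)=2f_jX_j^2$ by Lemma~\ref{lem:formulas}. Thus, as $\la\to\infty$,
\begin{equation}\label{eq:weak}
A_\la(e)\rightharpoonup0,\qquad D_\nabla A_\la(e)=\sum_j(D_\nabla a_j)\cos(\la\phi_j)\rightharpoonup0,\qquad Q(A_\la(e),A_\la(e))\rightharpoonup e.
\end{equation}
All three expressions are uniformly bounded, and the convergence is weak convergence in $L^{2m}$. Since $G:L^{2m}\to C^{1/4}$ is compact, it turns this into convergence in norm.

\begin{prop}\label{prop:generic}
Every $C^1$-neighborhood of a connection contains a non-degenerate connection which has the same Ricci tensor and no Killing tensors.
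\end{prop}

\begin{proof}
We first remove the Killing tensors. Define $\Pi$ and $G$ by (\ref{eq:G}) for $L=D_\nabla$, and let $E:=\ker D_\nabla^*$. For $e\in E$, let $b(e):=A_\la(e)-GD_\nabla A_\la(e)\in\ker D_\nabla$. By (\ref{eq:weak}), the quadratic polynomial map $e\mapsto\Pi Q(b(e),b(e))$ tends to the identity of $E$. We fix $\la$ so large that it has a zero $e_0$ with invertible derivative. For $h\in H^\ell\cap\ker\Pi$ and $\delta\neq0$,
\[
\delta^{-2}\bigl(\Ric(\nabla+\delta b(e)+\delta^2Gh)-\Ric(\nabla)\bigr)=h+Q(b(e)+\delta Gh,\,b(e)+\delta Gh).
\]
For $\delta=0$, the right hand side vanishes at $e=e_0$, $h=-Q(b(e_0),b(e_0))$, and its derivative in $(e,h)$ is invertible there. By the implicit function theorem, such a zero persists for small $\delta\neq0$. The resulting connection is $C^1$-close to $\nabla$, has the same Ricci tensor, and is smooth by elliptic regularity. The invertible derivative factors through the operator $D$ of this connection, which is therefore onto.

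Now assume that $\nabla$ has no Killing tensors. The spaces $\cU_x$ span $\cW$. So by Lemma~\ref{lem:jets} with $k=1$ and compactness, there are $b_1,\ldots,b_d\in\ker D_\nabla$ such that the $d^\nabla b_i$ span $\cW$ at each point. For small $t\in\R^d$, the implicit function theorem yields smooth connections
\[
\nabla_t=\nabla+\sum t_ib_i+Gh(t),\qquad\|h(t)\|_{H^\ell}=O(|t|^2),
\]
with $\Ric(\nabla_t)=\Ric(\nabla)$. For small $t$, the map $(z,t)\mapsto W^{\nabla_t}(z)$ is a $C^1$-submersion into the bundle with fiber $\cW$. By Proposition~\ref{prop:B}, the preimage of $\cB$ is a countable union of submanifolds of dimension less than $d$. Hence $\nabla_t$ is non-degenerate for almost all small $t$.
\end{proof}

\begin{prop}\label{prop:ricci}
Every symmetric $2$-tensor $r$ is the Ricci tensor of a connection.
\end{prop}

\begin{proof}
Choose $\nabla$ without Killing tensors, so that $D_\nabla G=1$. Let $A_\la:=A_\la(r-\Ric(\nabla))$ and $e_\la:=r-\Ric(\nabla+A_\la)$. By (\ref{eq:ric}), the connection $\nabla+A_\la+b$ has Ricci tensor $r$ provided that
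\begin{equation}\label{eq:fix}
b=G\bigl(e_\la-2Q(A_\la,b)-Q(b,b)\bigr).
\end{equation}
By (\ref{eq:weak}), we have $Ge_\la\to0$ in $C^{1/4}$. Moreover, the norm of the operator $b\mapsto GQ(A_\la,b)$ on $C^{1/4}$ tends to $0$. Indeed, a bounded sequence $b_\la$ in $C^{1/4}$ has a uniformly convergent subsequence, and along it $Q(A_\la,b_\la)\rightharpoonup0$. Therefore, for large $\la$, the right hand side of (\ref{eq:fix}) is a contraction of a small ball in $C^{1/4}$. Its fixed point is smooth, as $G$ gains a derivative.
\end{proof}

\section{Asymptotic solutions and exact solutions}\label{sec:correct}

Let $P(\nabla):=p(R^\nabla,R^\nabla)$. The signs in the formula for the momentum vary in the literature. All that we use is that
\begin{equation}\label{eq:mu}
\mu(\nabla)=c_1\nabla_i\nabla_j\Ric^{ij}+c_2P(\nabla)
\end{equation}
with constants $c_1$ and $c_2\neq0$ (\cite{CG}, \cite{BCGRS}). In order to treat Theorems~A and B together, we fix a section $\rho$ of $S^2TM$ and study the operator
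\[
\Phi(\nabla):=\bigl(\Ric(\nabla),\ P(\nabla)+\nabla_i\nabla_j\rho^{ij}\bigr).
\]
When $\nabla$ is replaced by $\nabla+a$, the term $\nabla_i\nabla_j\rho^{ij}$ changes by the divergence of the vector field $a^i_{jk}\rho^{jk}$, and $\tr(R\w R)$ changes by
\begin{equation}\label{eq:CS}
d\tr\bigl(2a\w R+a\w d^\nabla a+\tfrac23\,a\w a\w a\bigr).
\end{equation}
Hence $\Phi(\nabla+a)-\Phi(\nabla)$ lies in the space
\[
\cH:=\Bigl\{(\kappa,\psi)\in\Gamma(S^2TM)\oplus C^\infty(M)\Bigm|\int\psi=0\Bigr\},
\]
whose $H^k$-completion we denote by $\cH^k$. We expand
\[
\Phi(\nabla+a)=\Phi(\nabla)+L_\nabla a+\Phi_2(a,a)+(\mbox{terms of degree $3$ and $4$ in the $1$-jet of $a$}),
\]
with $\Phi_2$ symmetric and bilinear. By (\ref{eq:curv}), the symbol of $L_\nabla$ is
\begin{equation}\label{eq:symbol}
\sigma_x(a)=\bigl(-\iota_xa,\ 2p(R,x\w a)+(\iota_xa,\rho)\bigr).
\end{equation}
If $\nabla$ is non-degenerate, then $\sigma_x$ is onto for all $x\neq0$, and its kernel is $Z_x$. The form $d\tr(a\w d^\nabla b)$ is symmetric in $a$ and $b$. So (\ref{eq:CS}) and Stokes' theorem give
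\begin{equation}\label{eq:Phi2}
\langle(\kappa,\psi),\Phi_2(a,b)\rangle=\langle\kappa,Q(a,b)\rangle-\int p(X_\psi\w a,d^\nabla b).
\end{equation}

\begin{keydf}\label{df:key}
A connection $\nabla$ is {\em regular} if it is non-degenerate and $L_\nabla$ maps onto $\cH$.

A quantity depending on $\eps\in(0,\eps_0]$ is {\em moderate} if it is $O(\eps^{-c})$ for some $c$, and {\em negligible} if it is $O(\eps^c)$ for all $c$. A family of connections $\nabla_\eps$ is an {\em asymptotic solution} of the equation $\Phi=F$ if
\begin{enumerate}
\item $\nabla_\eps$ converges in $C^0$ to a smooth connection $\nabla$ without Killing tensors, and $\|\nabla_\eps-\nabla\|_{C^k}$ is moderate for each $k$,
\item $\sup_M\dist(W^{\nabla_\eps},\cB)^{-1}$ is moderate,
\item $\|\Phi(\nabla_\eps)-F\|_{C^k}$ is negligible for each $k$.
\end{enumerate}
\end{keydf}

No continuity in $\eps$ is required. More importantly, we do not assume that $L_{\nabla_\eps}$ is onto. Note that $\Phi(\nabla_\eps)-F\in\cH$, since the integral of its second component is both constant and negligible.

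\begin{thm}\label{thm:correct}
Let $\nabla_\eps$ be an asymptotic solution of $\Phi=F$. Then for small $\eps$ there are regular connections $\hat\nabla_\eps$ with $\Phi(\hat\nabla_\eps)=F$ and $\|\hat\nabla_\eps-\nabla_\eps\|_{C^1}\to0$.
\end{thm}

\begin{proof}
We use a Lyapunov-Schmidt reduction with two further parameters, a frequency $\la\geq1$ and an amplitude $\delta\leq1$. We write $A\lesssim B$ if $A\leq C\eps^{-c}B$, where $C$ and $c$ are independent of $\eps$, $\la$ and $\delta$. They may depend on the number of derivatives involved. The operators $L$ and $\Phi_2$ are taken at $\nabla_\eps$, and $\|\cdot\|$ is the $L^2$-norm.

\medskip\noindent{\em Step 1: The small eigenvalues.}
By Proposition~\ref{prop:B} and (\ref{eq:symbol}), the symbol of $LL^*$ has a moderate inverse on unit covectors. The coefficients of $LL^*$ are moderate in each $C^k$. Freezing coefficients on balls whose radius is a power of $\eps$, we get the elliptic estimates
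\begin{equation}\label{eq:elliptic}
\|u\|_{H^{k+2}}\lesssim\|LL^*u\|_{H^k}+\|u\|.
\end{equation}
The operator $D_{\nabla_\eps}-D_\nabla=2Q(\nabla_\eps-\nabla,\cdot)$ has order $0$ and tends to $0$. As $\nabla$ has no Killing tensors, there is a constant $\gamma>0$ with $\|D_{\nabla_\eps}^*\kappa\|\geq2\gamma\|\kappa\|$ for all $\kappa$ and all small $\eps$.

Let $E\subset\cH$ be the sum of the eigenspaces of $LL^*$ with eigenvalue at most $\gamma^2$. In this proof, $\Pi$ denotes the orthogonal projection of $\cH^0$ onto $E$, and $G:=L^*(LL^*)^{-1}(1-\Pi)$. Then $LG=1-\Pi$, and (\ref{eq:elliptic}) implies
\begin{equation}\label{eq:smooth}
\|u\|_{C^k}\lesssim\|u\|\quad(u\in E),\qquad\|Gh\|_{H^{k+1}}\lesssim\|h\|_{H^k}\quad(h\in\cH^k).
\end{equation}
For $u=(\kappa,\psi)\in E$ we have $\|L^*u\|\leq\gamma\|u\|$ and $L^*u=D_{\nabla_\eps}^*\kappa+L^*(0,\psi)$. Therefore
\[
2\gamma\|\kappa\|\leq\gamma\|\kappa\|+\gamma\|\psi\|+\|L^*(0,\psi)\|,
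\]
and the Poincar\'e inequality gives $\|u\|\lesssim\|d\psi\|$. Define $\Lambda:E\to E$ by
\[
\langle\Lambda(\kappa,\psi),(\kappa_1,\psi_1)\rangle:=\sum_j\int\chi_j^2\,(X_j\psi)(X_j\psi_1).
\]
Since the $\chi_jX_j$ span $TM$, it follows that $\Lambda$ is invertible and $\|\Lambda^{-1}\|\lesssim1$.

\medskip\noindent{\em Step 2: Waves whose quadratic effect in $E$ is prescribed.}
Let $w_j,w_j^*$ be the loops of Lemma~\ref{lem:loops} for the hyperplanes $Z_{X_j}$ of $\nabla_\eps$. By Proposition~\ref{prop:B}, their $C^k$-norms on $\supp\chi_j\times S^1$ are moderate. For $e\in E$ with $\|e\|\leq1$, let $(\kappa,\psi):=\Lambda^{-1}e$ and
\[
V_j:=\chi_j\bigl(w_j-\tfrac12(X_j\psi)\,w_j^*\bigr),\qquad v(z):=\la^{-1/2}\sum_jV_j(z,\la\phi_j(z)).
\]
Thus $v$ is an affine function of $e$, and $\beta(V_j,V_j)=-\chi_j^2X_j\psi$. For each fixed $k$ we have
\begin{equation}\label{eq:v}
\|v\|+\|Lv\|\lesssim\la^{-1/2},\qquad\|v\|_{H^{\ell+1}}\lesssim\la^{\ell+1},\qquad\|\Pi Lv\|\lesssim\la^{-k}.
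\end{equation}
The first estimate holds because $\sigma_{X_j}V_j'=0$, and the second is clear. For the third, let $u_1=(\kappa_1,\psi_1)\in E$ be a unit vector. Integrate by parts $k$ times in the oscillatory integral $\langle v,L^*u_1\rangle$, using $\ov{V_j}=0$ and (\ref{eq:smooth}).

By (\ref{eq:Phi2}), we have, up to an error $\lesssim\la^{-1}$,
\[
\langle u_1,\Phi_2(v,v)\rangle\equiv-\sum_{i,j}\int p\bigl(X_{\psi_1}\w V_i(z,\la\phi_i),\ X_j\w V_j'(z,\la\phi_j)\bigr).
\]
By Lemma~\ref{lem:phases} and one integration by parts, the terms with $i\neq j$ are $\lesssim\la^{-1}$. So are the oscillating parts of the terms with $i=j$. By Lemma~\ref{lem:formulas} and $\om(X_j,X_{\psi_1})=-X_j\psi_1$, what remains is
\[
-\sum_j\int(X_j\psi_1)\,\beta(V_j,V_j)=\langle\Lambda(\kappa,\psi),u_1\rangle=\langle e,u_1\rangle.
\]

Now let $\hat v:=v-GLv$. Then $L\hat v=\Pi Lv$, $\|\hat v\|_{H^{\ell+1}}\lesssim\la^{\ell+1}$ and $\|\hat v-v\|_{H^1}\lesssim\la^{-1/2}$. By (\ref{eq:Phi2}) and (\ref{eq:smooth}), we have $|\langle u_1,\Phi_2(a,b)\rangle|\lesssim\|a\|\,\|b\|_{H^1}$. Taking $a=\hat v+v$ and $b=\hat v-v$, we conclude that
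\begin{equation}\label{eq:control}
\|\Pi\Phi_2(\hat v,\hat v)-e\|\lesssim\la^{-1}.
\end{equation}

\medskip\noindent{\em Step 3: The exact solution.}
For $h$ in the closed unit ball of $\cH^\ell$, let $\hat v$ be the wave associated to $e:=\Pi h$, and put
\[
a(h):=\delta\hat v+\delta^2G\bigl(h-\Phi_2(\hat v,\hat v)\bigr).
\]
Expanding in $\delta$ and using $LG=1-\Pi$, we obtain
\begin{equation}\label{eq:LS}
\delta^{-2}\bigl(\Phi(\nabla_\eps+a(h))-F\bigr)=h+\cE(h),
\end{equation}
where
\[
\cE(h)=\delta^{-2}(\Phi(\nabla_\eps)-F)+\delta^{-1}\Pi Lv+\bigl(\Pi\Phi_2(\hat v,\hat v)-e\bigr)+(\mbox{terms divisible by }\delta).
\]
The coefficients of $\delta$ and $\delta^2$ in $a(h)$ have $H^{\ell+1}$-norm $\lesssim\la^{2\ell+2}$, and $\Phi$ has degree at most $4$. Hence, by (\ref{eq:smooth}), (\ref{eq:v}) and (\ref{eq:control}),
\[
\|\cE(h)\|_{H^\ell}\lesssim\delta^{-2}\|\Phi(\nabla_\eps)-F\|_{H^\ell}+\delta^{-1}\la^{-k}+\la^{-1}+\delta\la^{8\ell+8}.
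\]
We choose $\delta:=\la^{-8\ell-9}$ and $k:=8\ell+10$. Then the last three terms equal $\la^{-1}$, and $\|a(h)\|_{H^{\ell+1}}\lesssim\la^{-1}$.

All exponents hidden in $\lesssim$ are now fixed. We put $\la:=\eps^{-N}$ with $N$ sufficiently large. The first term stays negligible, so $\cE$ tends to $0$ uniformly on the unit ball as $\eps\to0$. Since $\cE$ is a polynomial map of degree at most $8$, its derivative tends to $0$ as well. So for small $\eps$, the map (\ref{eq:LS}) has a zero $h$, and its derivative there is invertible. Let $\hat\nabla_\eps:=\nabla_\eps+a(h)$.

By the choice of $N$, we can make $\|a(h)\|_{C^1}$ smaller than any given power of $\eps$. Hence $\hat\nabla_\eps$ is non-degenerate, and $L_{\hat\nabla_\eps}L^*$ is elliptic. As $a(h)=\delta\hat v+L^*u$ with $\hat v$ smooth and $u\in H^{\ell+2}\subset C^3$, the connection $\hat\nabla_\eps$ is smooth. Finally, the derivative of (\ref{eq:LS}) factors through $L_{\hat\nabla_\eps}$. This operator therefore maps $H^{\ell+1}$ onto $\cH^\ell$, and by (\ref{eq:G}) it maps the smooth sections onto $\cH$.
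\end{proof}

\section{The construction of asymptotic solutions}\label{sec:waves}

In this section we fix a regular connection $\nabla$ and one of the triples $(U,\phi,\chi)$ of Lemma~\ref{lem:phases}. We let $X:=X_\phi$, and we fix a function $f$ with $f=\chi f$. The objects $R$, $W$, $Z_X$, $\sigma$, $L$ and $G$ refer to $\nabla$, with $G$ as in (\ref{eq:G}). Note that $\nabla$ has no Killing tensors. Our aim is the following

\begin{thm}\label{thm:waves}
The equation $\Phi=\Phi(\nabla)+(0,2Xf)$ has an asymptotic solution $\nabla_\eps$ such that $\|\nabla_\eps-\nabla\|_{C^\alpha}=O(\eps^{1-2\alpha})$ for $0\leq\alpha\leq1$.
\end{thm}

The proof has two parts. We first find a family of formal solutions, and then select members of it whose curvature keeps away from $\cB$.

Fix a compact neighborhood $Y\subset U$ of $\supp\chi$. A {\em profile} is a smooth family $A(z,\theta)$, $\theta\in S^1$, of sections of $S^3TM$ which is independent of $\theta$ for $z\notin Y$. Differential operators on $M$ are applied to profiles with $\theta$ held fixed. By (\ref{eq:curv}), the curvature of the connection $\nabla+A(z,\eps^{-2}\phi(z))$ is obtained by putting $\theta=\eps^{-2}\phi(z)$ in
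\begin{equation}\label{eq:Rtilde}
\tilde R:=R+d^\nabla A+A\w A+\eps^{-2}X\w A'.
\end{equation}
Since $p(X\w A',X\w A')=0$, the value of $\Phi$ on this connection is obtained in the same way from
\begin{equation}\label{eq:Phitilde}
\tilde\Phi:=\Phi(\nabla+A)+\eps^{-2}\sigma_X(A')+\eps^{-2}\bigl(0,\ 2p(d^\nabla A+A\w A,X\w A')\bigr).
\end{equation}
For profiles $a,b$ we let
\[
\Sigma(a,b):=\ov{p(d^\nabla a,X\w b')}+\ov{p(d^\nabla b,X\w a')}.
\]
This depends only on $\osc a$ and $\osc b$. As $\tr(A\w A\w A')=\frac13\tr(A\w A\w A)'$ has mean value $0$, the mean value of (\ref{eq:Phitilde}) over $\theta$ is
\begin{equation}\label{eq:mean}
\ov{\Phi(\nabla+A)}+\eps^{-2}\bigl(0,\Sigma(A,A)\bigr).
\end{equation}

\begin{lem}\label{lem:Sigma}
We have $\int\Sigma(a,b)=0$. If $a$ and $b$ have mean value $0$ and take values in $S^3(X^\perp)$, then $\Sigma(a,b)=X(\beta(a,b))$.
\end{lem}

\begin{proof}
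The $2$-form $\zeta:=\ov{\tr(a\w b')}$ is supported in $Y$. Integration by parts in $\theta$ shows that $d\zeta=\ov{\tr(d^\nabla a\w b')}+\ov{\tr(d^\nabla b\w a')}$. Thus, for any function $\psi$,
\[
\int\psi\,\Sigma(a,b)=\int_M\psi\,d\phi\w d\zeta\w\frac{\om^{n-2}}{(n-2)!}=\int_Md\psi\w d\phi\w\zeta\w\frac{\om^{n-2}}{(n-2)!}=\int\ov{p(X\w a,X_\psi\w b')}.
\]
For $\psi=1$ this vanishes. Under the second hypothesis, Lemma~\ref{lem:formulas} shows that it equals $-\int(X\psi)\beta(a,b)=\int\psi\,X(\beta(a,b))$.
\end{proof}

We next introduce the parameters of the family. By Lemma~\ref{lem:jets} and Proposition~\ref{prop:B}, the values of $d^\nabla b$ at a point, for $b\in\ker L$, form a subspace of $\cW$ which contains $W^\perp$. Moreover, $W^\perp+\cU_X=\cW$, as $\nabla$ is non-degenerate. By compactness, we can find finitely many $b_i\in\ker L$ such that the $d^\nabla b_i$ span $\cW/\cU_X$ at each point of $\supp\chi$. We also choose finitely many sections $v_i$ of $Z_X$, supported in $Y$, which span $Z_X$ at each point of $\supp\chi$. Let
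\[
b_t:=\sum_it_ib_i,\qquad v_s:=\sum_i\bigl(s_{i1}\cos(J+1)\theta+s_{i2}\sin(J+1)\theta\bigr)v_i,\qquad\tau:=(t,s).
\]
Finally, we fix a linear complement of $S^3(X^\perp)$ in $S^3V$, constant in the chart $U$.

\begin{prop}\label{prop:formal}
There are profiles $A_k$, $k\geq1$, depending smoothly on $\tau$, such that the formal series $A=\sum\eps^kA_k$ satisfies $\tilde\Phi=\Phi(\nabla)+(0,2Xf)$. Write $\osc A_k=B_k+C_k$, where $C_k$ takes values in $S^3(X^\perp)$ and $B_k$ in its complement. Then
\begin{enumerate}
\item $A_1$ is independent of $\tau$ and vanishes outside $\supp\chi$,
\item $C_2-v_s$ is independent of $\tau$ and vanishes outside $\supp\chi$, and $\ov{A_2}-b_t$ is independent of $t$,
\item $B_1=B_2=0$, $B_3$ is independent of $\tau$, and $B_4$ is independent of $t$.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{eq:symbol}) and (\ref{eq:Phitilde}), the equation $\osc\tilde\Phi=0$ has the two components
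\begin{align}
\iota_XA'&=\eps^2\osc\Ric(\nabla+A),\label{eq:I}\\
2p(R,X\w A')+(\iota_XA',\rho)&=-\osc\bigl(2p(d^\nabla A+A\w A,X\w A')+\eps^2\Phi^{\rm sc}(\nabla+A)\bigr),\label{eq:II}
\end{align}
where $\Phi^{\rm sc}$ is the scalar component of $\Phi$. Recall that $\partial_\theta$ is invertible on loops of mean value $0$. So the coefficient of $\eps^k$ in (\ref{eq:I}) determines $B_k$ in terms of $A_1,\ldots,A_{k-2}$, and in particular $B_1=B_2=0$.

The coefficient of $\eps^k$ in (\ref{eq:II}) then prescribes $p(W,X\w C_k')$, as a loop of mean value $0$, in terms of $A_1,\ldots,A_{k-1}$. Since $\nabla$ is non-degenerate, this can be solved for $C_k$ by a fixed linear rule which is pointwise on $U$. We remain free to add to $C_k$ any $Z_X$-valued profile of mean value $0$.

For $k=1$ the prescribed value is $0$. With the loops $w,w^*$ of Lemma~\ref{lem:loops} for $Z_X$, we put
\[
\hat w:=w+fw^*,\qquad A_1:=\chi\hat w,\qquad\mbox{so that}\qquad\beta(A_1,A_1)=2f,\quad\beta(\hat w,w^*)=1.
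\]
For $k\geq2$ we replace $C_k$ by $C_k-\beta(\hat w,C_k)w^*$, and for $k=2$ we then add $v_s$. As $\hat w$ has degree at most $J$, we have $\beta(\hat w,v_s)=0$. Thus $\beta(A_1,C_k)=0$, and Lemma~\ref{lem:Sigma} gives
\begin{equation}\label{eq:normal}
\Sigma(A_1,A_1)=2Xf,\qquad\Sigma(A_1,C_k)=0\quad\mbox{for }k\geq2.
\end{equation}

It remains to treat the mean value (\ref{eq:mean}). By (\ref{eq:normal}), its constant term is $\Phi(\nabla)+(0,2Xf)$, as required. For $k\geq1$, its coefficient of $\eps^k$ is
\[
L\ov{A_k}+\bigl(0,2\Sigma(A_1,B_{k+1})\bigr)+(\mbox{terms in $A_1,\ldots,A_{k-1}$ and $\osc A_k$}).
\]
The unknown $C_{k+1}$ has dropped out by (\ref{eq:normal}), and $B_{k+1}$ is determined by $A_1,\ldots,A_{k-1}$. By Lemma~\ref{lem:Sigma}, all terms lie in $\cH$. Since $\nabla$ is regular, we can use $G$ to choose $\ov{A_k}$ so that this coefficient vanishes. For $k=1$ this gives $\ov{A_1}=0$, in agreement with our choice. For $k=2$ we add $b_t$.

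This defines the $A_k$ recursively. By induction, $\osc A_k$ vanishes outside $Y$. The three assertions are read off from the construction. For the last one, note that $\iota_XB_4'=D_\nabla(\osc A_2)+\osc Q(A_1,A_1)$.
\end{proof}

Let $\Delta$ be a small closed ball around $0$ in the parameter space. By Borel's lemma, there is a profile $A$, depending smoothly on $(\tau,\eps)\in\Delta\times[0,1]$, whose Taylor series at $\eps=0$ is $\sum\eps^kA_k$. Let
\[
\nabla_{\eps,\tau}:=\nabla+A(z,\eps^{-2}\phi(z)),
\]
and let $W_{\eps,\tau}$ be the $\cW$-component of its curvature. Uniformly in $\tau$, we have
\begin{equation}\label{eq:bounds}
\|\nabla_{\eps,\tau}-\nabla\|_{C^k}=O(\eps^{1-2k}),\qquad\|\Phi(\nabla_{\eps,\tau})-\Phi(\nabla)-(0,2Xf)\|_{C^k}\ \mbox{is negligible}.
\end{equation}
Over $U$ we regard $W_{\eps,\tau}$ as a map into the fixed vector space $\cW$. Let $N:=\dim\cW$.

\begin{lem}\label{lem:measure}
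There is a constant $C$ such that for all small $\eps$, all $z\in\supp\chi$ and each ball in $\cW$ of radius $\eta$, the set of $\tau\in\Delta$ for which $W_{\eps,\tau}(z)$ lies in this ball has measure at most $C(\eps^{-2}\eta)^{N-1}$.
\end{lem}

\begin{proof}
Let $\tilde W(\tau)$ be the $\cW$-component of (\ref{eq:Rtilde}). It also depends on $z$, $\theta$ and $\eps$. Let $\pi_1:\cW\to\cW/\cU_X$ be the quotient map, and let $\pi_2:\cW\to X\w Z_X$ be the Euclidean orthogonal projection. Since $X\w Z_X$ is a hyperplane in $\cU_X$, the map
\[
\Theta(\tau):=\bigl(\eps^{-2}\pi_1(\tilde W(\tau)-\tilde W(0)),\ \pi_2(\tilde W(\tau)-\tilde W(0))\bigr)
\]
takes values in a space of dimension $N-1$.

The map $\pi_1$ annihilates each $X\w C_k'$. So $\pi_1\tilde W$ is the image of the $\cW$-component of
\[
R+\eps(d^\nabla A_1+X\w B_3')+\eps^2(d^\nabla A_2+A_1\w A_1+X\w B_4')+O(\eps^3).
\]
Also, $\tilde W=\eps^{-1}X\w A_1'+W+X\w C_2'+O(\eps)$. By Proposition~\ref{prop:formal}, it follows that $\Theta$ extends smoothly to $\eps=0$, where it has the form
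\[
\Theta(t,s)=\bigl(\pi_1(d^\nabla b_t)+g(z,\theta,s),\ X\w v_s'\bigr)
\]
for some smooth map $g$. By the choice of the $b_i$ and $v_i$, this is a submersion in $\tau$ for each $(z,\theta)\in\supp\chi\times S^1$. By compactness, $\Theta$ is a submersion with uniform bounds for all small $\eps$. Hence the preimage in $\Delta$ of a ball of radius $\eta'$ has measure $O(\eta'^{\,N-1})$. The set in the statement lies in such a preimage, with $\theta=\eps^{-2}\phi(z)$ and $\eta'=O(\eps^{-2}\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:waves}]
In view of (\ref{eq:bounds}), it suffices to find $\tau(\eps)\in\Delta$ such that the distance of $W_{\eps,\tau(\eps)}$ from $\cB$ is bounded below by a power of $\eps$.

Outside $\supp\chi$ we have $\tilde W=W+X\w v_s'+O(\eps)$. If $\Delta$ and $\eps$ are small, this stays at a fixed positive distance from $\cB$.

On $\supp\chi$, the map $W_{\eps,\tau}$ has size $O(\eps^{-1})$ and Lipschitz constant $O(\eps^{-3})$. For $0<\eta<1$, we choose $O((\eps^3\eta)^{-m})$ points $z_i\in\supp\chi$, so dense that for each $\tau$, every value of $W_{\eps,\tau}$ on $\supp\chi$ lies within $\eta$ of one of the $W_{\eps,\tau}(z_i)$.

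The intersection of the unit ball with a real algebraic set of dimension at most $d$ can be covered by $O(\eta^{-d})$ balls of radius $\eta$ (\cite{YC}, Chapter~5). By Proposition~\ref{prop:B}, the part of the cone $\cB$ of norm $O(\eps^{-1})$ is therefore covered by $O((\eps\eta)^{-(N-m-2)})$ balls of radius $\eta$. If $W_{\eps,\tau}$ comes within $\eta$ of $\cB$ somewhere on $\supp\chi$, then some $W_{\eps,\tau}(z_i)$ lies within $3\eta$ of the center of one of these balls. By Lemma~\ref{lem:measure}, the set of such $\tau$ has measure at most a constant times
\[
(\eps^3\eta)^{-m}\,(\eps\eta)^{-(N-m-2)}\,(\eps^{-2}\eta)^{N-1}\leq\eps^{-3N-2m}\,\eta.
\]
For $\eta:=\eps^{3N+2m+1}$ this tends to $0$. So for small $\eps$ there is a $\tau(\eps)\in\Delta$ outside this set, and we let $\nabla_\eps:=\nabla_{\eps,\tau(\eps)}$. The H\"older estimate follows from (\ref{eq:bounds}) by interpolation.
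\end{proof}

\section{Existence, moduli and star products}

The results of the last three sections combine to the following statement, which holds for each choice of the tensor $\rho$ in the definition of $\Phi$.

\begin{thm}\label{thm:main}
Let $\nabla_0$ be a connection, let $g$ be a smooth function with $\int g=0$, and let $\alpha<1/2$. Then every $C^\alpha$-neighborhood of $\nabla_0$ contains a regular connection $\nabla$ with $\Phi(\nabla)=\Phi(\nabla_0)+(0,g)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:generic}, we may assume that $\nabla_0$ is non-degenerate and has no Killing tensors. This replaces $g$ by another function of integral $0$. The constant family $\nabla_0$ is then an asymptotic solution of $\Phi=\Phi(\nabla_0)$. So by Theorem~\ref{thm:correct}, we may assume that $\nabla_0$ is regular.

The function $g$ is the divergence of a vector field, which by Lemma~\ref{lem:phases} we write as $2\sum f_jX_j$. The $X_j$ are divergence free, so $g=2\sum X_jf_j$. By Theorems~\ref{thm:waves} and \ref{thm:correct}, we can pass from any regular connection to another one, arbitrarily close in $C^\alpha$, while changing $\Phi$ by $(0,2X_jf_j)$. We do this for each $j$ in turn.
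\end{proof}

\begin{proof}[Proof of Theorems~A and B]
By Proposition~\ref{prop:ricci}, there is a connection $\nabla_0$ with $\Ric(\nabla_0)=r$. For Theorem~A, let $\rho:=(c_1/c_2)\,r$. By (\ref{eq:mu}), each connection with Ricci tensor $r$ satisfies $\Phi(\nabla)=(r,\mu(\nabla)/c_2)$. So the claim follows from Theorem~\ref{thm:main} with $g:=(f-\mu(\nabla_0))/c_2$.

For Theorem~B, let $\rho:=0$. Since $p_1(\nabla)=-\tr(R\w R)/8\pi^2$, the form $p_1(\nabla)\w\om^{n-2}$ is a fixed non-zero multiple of $P(\nabla)\om^n$, and we conclude in the same way.
\end{proof}

Observe that the connections obtained in this proof are regular.

\begin{proof}[Proof of Corollary~C]
We use the following facts (\cite{Fe1}, \cite{Fe2}, \cite{L1}). The product $*_\nabla$ has a trace $h\mapsto\int h\,T(\nabla)$ with density
\[
T(\nabla)=1+c\,\nu^2\mu(\nabla)+\sum_{k\geq3}\nu^kT_k(\nabla),\qquad c\neq0.
\]
In Darboux coordinates, the $T_k$ and the coefficients of $*_\nabla$ are universal polynomials in the derivatives of the Christoffel symbols. In particular, we may substitute a formal connection $\nabla^\nu=\nabla+\sum_{k\geq1}\nu^ka_k$ for $\nabla$, and we obtain a star product with trace density $T(\nabla^\nu)$.

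Let $\nabla$ be regular, Ricci flat and of constant momentum; here $\rho=0$. Then $T(\nabla)$ is constant modulo $\nu^3$. Since commutators are divisible by $\nu$, the product $*_\nabla$ is closed up to order $3$.

By (\ref{eq:mu}) and regularity, the linearization $(D_\nabla,d\mu)$ of $(\Ric,\mu)$ at $\nabla$ maps onto $\cH$. Up to terms in $a_1,\ldots,a_{k-1}$, the coefficient of $\nu^k$ in $\Ric(\nabla^\nu)$ is $D_\nabla a_k$, and the coefficient of $\nu^{k+2}$ in $T(\nabla^\nu)$ is $c\,d\mu(a_k)$. We can therefore choose the $a_k$ recursively so that the first coefficient vanishes and the second is constant. Then $\nabla^\nu$ is Ricci flat, and $T(\nabla^\nu)$ is an invertible constant.
\end{proof}

\begin{proof}[Proof of Theorem~D]
Let $\rho$ be as in the proof of Theorem~A. The density for $\alpha<1/2$ is Theorem~\ref{thm:main}. Next, suppose that $\nabla$ and $\nabla+a$ have Ricci tensor $r$ and that $\|a\|_{C^0}\leq1$. For each smooth function $\psi$, formula (\ref{eq:CS}) and integration by parts give
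\[
\Bigl|\int\psi\,(\mu(\nabla+a)-\mu(\nabla))\Bigr|\leq C_{\psi,\nabla}\bigl(\|a\|_{C^0}+\|a\|_{H^{1/2}}^2\bigr).
\]
For $\alpha>1/2$ we have $C^\alpha\subset H^{1/2}$, so $\mathcal S$ is closed. It is a proper subset by Theorem~A.

For the second part, let $\nabla\in\mathcal S$ be regular. Fix $z\in M$, a function $\phi$ with $\phi(z)=0$ and $x:=X_\phi(z)\neq0$, and $v\in Z_x$ with $x\w v\neq0$. By Lemma~\ref{lem:jets}, there are $b_1,\ldots,b_d\in\ker L_\nabla$ such that $b_k$ has the $k$-jet of $\phi^kv/k!$ at $z$. The implicit function theorem in $\cH^{\ell+d}$ and elliptic regularity yield a family
\[
\nabla_t=\nabla+\sum t_kb_k+Gh(t)\in\mathcal S,\qquad h(t)=O(|t|^2),
\]
for small $t\in\R^d$.

Let $I(t)$ be the list of components, in a fixed symplectic frame at $z$, of the curvature of $\nabla_t$ and its covariant derivatives of order less than $d$. The variation $b_k$ does not change the derivatives of order less than $k-1$ at $z$, and it changes the one of order $k-1$ by $(x^\flat)^{\otimes(k-1)}\otimes(x\w v)\neq0$. Hence $I$ is an embedding near $t=0$.

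If $\nabla_t$ is isomorphic to a given connection $\hat\nabla$, then $I(t)$ is a value of the corresponding map for $\hat\nabla$ on the symplectic frame bundle of $M$. This map is smooth, and the frame bundle has dimension $2n+n(2n+1)$. So the set of these $t$ has Hausdorff dimension at most $n(2n+3)$.
\end{proof}

\begin{thebibliography}{BCGRS}
{\small

\bibitem[BC]{BC} {\sc F.Bourgeois, M.Cahen}, {\em A variational principle for symplectic connections}, J.Geom.Phys. {\bf 30}, 233--265 (1999)

\bibitem[BCGRS]{BCGRS} {\sc P.Bieliavsky, M.Cahen, S.Gutt, J.Rawnsley, L.Schwachh\"ofer}, {\em Symplectic connections}, Int.J.Geom.Methods Mod.Phys. {\bf 3}, 375--420 (2006)

\bibitem[Bu]{Bu} {\sc G.A.Burnett}, {\em The high-frequency limit in general relativity}, J.Math.Phys. {\bf 30}, 90--96 (1989)

\bibitem[CB]{CB} {\sc Y.Choquet-Bruhat}, {\em Construction de solutions radiatives approch\'ees des \'equations d'Einstein}, Comm.Math.Phys. {\bf 12}, 16--35 (1969)

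\bibitem[CG]{CG} {\sc M.Cahen, S.Gutt}, {\em Moment map for the space of symplectic connections}, in: Liber Amicorum Delanghe, Academia Press, Gent, 27--36 (2005)

\bibitem[CS]{CS} {\sc M.Cahen, L.J.Schwachh\"ofer}, {\em Special symplectic connections}, J.Diff.Geom. {\bf 83}, 229--271 (2009); arXiv:math/0402221

\bibitem[D]{D} {\sc S.K.Donaldson}, {\em Symplectic submanifolds and almost-complex geometry}, J.Diff.Geom. {\bf 44}, 666--705 (1996)

\bibitem[DN]{DN} {\sc A.Douglis, L.Nirenberg}, {\em Interior estimates for elliptic systems of partial differential equations}, Comm.Pure Appl.Math. {\bf 8}, 503--538 (1955)

\bibitem[Fe1]{Fe1} {\sc B.V.Fedosov}, {\em A simple geometrical construction of deformation quantization}, J.Diff.Geom. {\bf 40}, 213--238 (1994)

\bibitem[Fe2]{Fe2} {\sc B.V.Fedosov}, {\em On the trace density in deformation quantization}, in: Deformation quantization (Strasbourg, 2001), de Gruyter, Berlin, 67--83 (2002)

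\bibitem[Fo1]{Fo1} {\sc D.J.F.Fox}, {\em Critical symplectic connections on surfaces}, arXiv:1410.1468

\bibitem[Fo2]{Fo2} {\sc D.J.F.Fox}, {\em Symmetries of the space of linear symplectic connections}, SIGMA {\bf 13} (2017); arXiv:1606.07739

\bibitem[FO]{FO} {\sc A.Futaki, H.Ono}, {\em Cahen-Gutt moment map, closed Fedosov star product and structure of the automorphism group}, arXiv:1802.10292

\bibitem[G]{G} {\sc M.Gromov}, {\em Partial differential relations}, Springer-Verlag, Berlin (1986)

\bibitem[L1]{L1} {\sc L.La Fuente-Gravy}, {\em Infinite dimensional moment map geometry and closed Fedosov's star products}, Ann.Glob.Anal.Geom. {\bf 49}, 1--22 (2016); arXiv:1502.06496

\bibitem[L2]{L2} {\sc L.La Fuente-Gravy}, {\em Futaki invariant for Fedosov's star products}, arXiv:1612.02946

\bibitem[N]{N} {\sc J.Nash}, {\em The imbedding problem for Riemannian manifolds}, Ann.Math. {\bf 63}, 20--63 (1956)

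\bibitem[V]{V} {\sc I.Vaisman}, {\em Symplectic curvature tensors}, Monatsh.Math. {\bf 100}, 299--327 (1985)

\bibitem[YC]{YC} {\sc Y.Yomdin, G.Comte}, {\em Tame geometry with application in smooth analysis}, Lecture Notes in Mathematics 1834, Springer-Verlag, Berlin (2004)
}
\end{thebibliography}

\end{document}
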